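\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Bin}{Bin}

\title{One Student Too Many:\\ Noise Tails and the Stark Effect of Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided market with uniformly random preferences, one extra agent makes the stable matching essentially unique and gives the short side a large advantage. We ask whether this survives when each utility is an \textit{arbitrary} bounded number plus independent noise. The answer depends on the upper tail of the short side's noise. For logit noise, and for heavy-tailed laws such as Student's $t$, one extra agent always suffices. With $n$ agents on one side and $n+1$ on the other, an $O(1/\log n)$ fraction have more than one stable partner, and the two sides obtain ranks $O(\log n)$ and $\Omega(n/\log n)$. This proves a conjecture of Ashlagi, Braverman and Zhao. For Gaussian noise, essential uniqueness fails: with systematic utilities in $[0,d]$, almost everyone can have several stable partners until the imbalance reaches order $e^{d\sqrt{2\log n}}/\log n$. For regular log-concave noise we give a necessary and sufficient condition, which puts the boundary at Poisson-like tails. The uniqueness result extends to colleges with up to $o(n/\log n)$ seats.
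\end{abstract}

\section{Introduction}

A matching market can have many stable matchings, yet clearinghouses for doctors or students rarely find much to choose between \citep{roth1999}. \citet{akl2017} gave a celebrated explanation: competition. If preferences are uniformly random and one side has even a single extra agent, then almost everyone has the same partner in all stable matchings. That is, the \textit{core} is small. Moreover, the short side gets its top choices while the long side does little better than chance. But real preferences are not uniform. Some applicants are stronger, and some colleges are closer to home. Does one extra agent still have this stark effect?

\citet{abz2023} conjectured that it does in \textit{logit markets}, where each utility is a bounded systematic term plus Gumbel noise. We prove their conjecture, and we determine how far it extends to other kinds of noise.

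In our model there are $n$ colleges and $n+k$ students. College $c$ scores student $s$ by $v_{cs}+X_{cs}$, where the numbers $v_{cs}\in[0,d]$ are arbitrary and the $X_{cs}$ are i.i.d. Students score colleges in the same way. We find two regimes.
\begin{enumerate}
\item If the colleges' noise is logit, or has another density whose tail is not too light, one extra student collapses the core, whatever the systematic utilities are (Theorem~\ref{thm:collapse}). If both sides have logit or similar noise, the short side also keeps its advantage (Theorem~\ref{thm:ranks}).
\item If the colleges' noise is light-tailed, for example Gaussian, the core can stay large. With $k=1$, the fraction of students with several stable partners can tend to one (Theorem~\ref{thm:persist}).
\end{enumerate}
The regimes meet. For regular log-concave noise with survival function $\Fb$, one extra student always collapses the core if and only if
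\[
\frac{\Fb(x)}{\Fb(x+d)}=o\left(\log\frac{1}{\Fb(x)}\right)\qquad\text{as }x\to\infty .
\]

To see why tails matter, think of a student who walks away from her college. The vacancy passes from college to college until one of them reaches an unmatched student. She has a better stable partner only if this chain first brings her an offer that beats all her earlier ones. Unmatched students therefore act as a brake. The brake works only if colleges sometimes rank these students near the very top. Under heavy tails they do, even when the students are weak. Under light tails a slightly weaker student is almost never anyone's top candidate, and the market behaves as if she were absent.

The main tool comes from \citet{penggarg2024}, who study which students are matched in a continuum economy with noisy colleges. They observe that being matched depends only on whether a student clears at least one college's \textit{cutoff}. This lets them reason about cutoffs that they never compute, using only the fact that the market clears. We apply that idea in a finite market, to the cutoffs that would arise without a given student. The fact that only $k$ students go unmatched then forces almost every student to receive logarithmically many offers. This bound loses almost nothing to heterogeneity in the utilities, which is what makes our threshold sharp.

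Section~\ref{sec:related} reviews related work. Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:outline} explains their proofs. Section~\ref{sec:extended} treats colleges with many seats, and Section~\ref{sec:conclusion} lists what remains open. Complete proofs are in the appendix.

\section{Related Work}\label{sec:related}

\paragraph{Uniformly random markets.}
In a balanced market with uniform preferences, most agents have many stable partners \citep{kmp1990}, and the two extreme stable matchings are far apart \citep{pittel1989}. The unbalanced case was analyzed by \citet{akl2017}, refined by \citet{pittel2019}, and given a shorter treatment by \citet{caithomas2022}. \citet{kmq2025} and \citet{potukuchi2025} show how the effect depends on the length of lists. We use two devices from this literature: the coupon-collector view of deferred acceptance \citep{wilson1972}, and the procedure of \citet{kmp1990} that finds an agent's stable partners by having her reject them in turn.

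\paragraph{Small cores with non-uniform preferences.}
\citet{im2005} and \citet{kp2009} obtain small cores when lists are short. They race a given agent against the unmatched agents, and our Lemma~\ref{lem:late} is a version of their argument. For logit markets that argument gives a bound of order $1/k$, which says nothing at $k=1$. \citet{gmm2021} obtain a small core when one side's lists are very close to a master list and the other side's are uniform. \citet{lee2016} and \citet{agarwalcole2023} show, for bounded noise, that most agents get similar \textit{utility} from all their stable partners, and \citet{wang2026} proves assortativity in balanced markets with correlated lists. \citet{al2016} and \citet{arnosti2022} prove uniqueness in continuum models. In the other direction, \citet{ry2024} obtains large cores from localized preferences. Our negative result needs no localization, since it uses only two levels of student quality.

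\paragraph{Logit markets.}
\citet{abstz2021} compute average ranks in balanced markets with tiers of popularity. \citet{abz2023} describe the distribution of welfare in general logit markets with bounded scores. After recalling that imbalance yields an essentially unique stable matching and a large advantage for the short side, they write: ``We believe that similar findings hold in random logit markets.'' To our knowledge this has remained open. Corollary~\ref{cor:logit} and Theorem~\ref{thm:ranks} establish the two findings. They give the same orders as in the uniform case, though not leading constants.

\paragraph{Comparison to \citet{penggarg2024}.}
That paper shows that light-tailed noise sorts students perfectly and long-tailed noise does not sort them at all. It does not consider finite imbalances or the multiplicity of stable matchings. We take three things from it: the reduction of being matched to clearing one cutoff, the step of setting aside colleges with low cutoffs because they hold few seats, and the use of the ratio $\Fb(x)/\Fb(x+d)$ to compare students. The dividing line here is different from theirs. Exponential and Gumbel noise fall between their two regimes, but lie on the heavy side of ours.

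\section{Model}\label{sec:model}

\subsection{Definitions}

There are $n$ colleges with one seat each and $N=n+k$ students, where $1\le k\le n$. College $c$ and student $s$ score each other by
\[
V_{cs}=v_{cs}+X_{cs},\qquad W_{sc}=w_{sc}+Y_{sc}.
\]
The \textit{systematic utilities} $v_{cs}\in[0,d]$ and $w_{sc}\in[0,d']$ are arbitrary. All noise terms are independent, with $X_{cs}\sim F$ and $Y_{sc}\sim G$. Both laws have positive continuous densities on $\RR$. We write $f=F'$, $\Fb=1-F$ and $\Gb=1-G$. Agents prefer higher scores, and prefer any partner to none. We hold $F,G,d,d'$ fixed, and call $(n,k,v,w)$ an \textit{economy}. Logarithms are natural.

A matching is \textit{stable} if no student and college prefer each other to their assignments. An agent's \textit{stable partners} are her partners in stable matchings. We measure the core in the worst case over systematic utilities:
\[
\Gamma(n,k):=\sup_{v,w}\ \frac1n\,\EE\big[\text{number of students with more than one stable partner}\big]\in[0,1].
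\]

Table~\ref{tab:noise} defines the three features of the noise that matter. It uses the reverse hazard rate $\psi:=f/F$.

\begin{table}[h]
\centering\small
\caption{Features of the noise. Here $Y_0,Y_1,\dots$ are i.i.d.\ with law $G$, and $\beta(0)=1$.}\label{tab:noise}
\begin{tabular}{ll}
\toprule
$R(x):=\sup\{\psi(y)/\psi(y+t): y\le x,\ |t|\le d\}$ & how much likelier one student is to get the next offer\\
$\rho(x):=\Fb(x)/\Fb(x+d)$ & how much likelier a strong student is to clear a cutoff\\
$\beta(j):=\Pr[Y_0+d'>\max(Y_1,\dots,Y_j)]$ & the chance that a favored new offer beats $j$ old ones\\
\bottomrule
\end{tabular}
\end{table}

We have $\beta(j)\ge 1/(j+1)$ by symmetry, and $\beta(j)\to0$ because $G$ is unbounded above.

We call $F$ \textit{$B$-moderate} if $R(\infty)\le B$, and \textit{moderate} if this holds for some finite $B$. The same words apply to $G$, with $d'$ in place of $d$. Gumbel noise has $\psi(y)=e^{-y}$, so it is $e^d$-moderate. A \textit{logit market} has Gumbel noise on both sides. If $f(y)/f(y+t)\le b$ for all $y$ and $|t|\le d$, then $F$ obeys the same bound, so the noise is $b^2$-moderate. This covers the logistic, Laplace, Cauchy and Student laws. Gaussian noise is not moderate when $d>0$.

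\subsection{Cutoffs and Menus}

In college-proposing deferred acceptance (DA), a college with a vacancy makes an offer to the next student on its list, and each student holds her best offer so far. We use two classical facts \citep{gs1962,mw1971,rs1990}.
\begin{itemize}
\item[(F1)] DA ends in a stable matching that gives each receiver of offers her worst stable partner. The set of offers made does not depend on the order in which offers and rejections are processed. This holds whichever side proposes.
\item[(F2)] The same agents are matched in every stable matching, also when lists are incomplete.
\end{itemize}
The \textit{cutoff} $P_c$ is the lowest score among the students that $c$ admits in college-proposing DA. Let $P^{-s}$ be the cutoffs in the market without $s$. The \textit{menu} of $s$ is
\[
O_s:=\{c: V_{cs}>P^{-s}_c\}.
\]
The menu does not depend on her preferences. Given $P^{-s}$, the events $\{c\in O_s\}$ are independent. The next lemma is standard; see \citet{im2005} and \citet{ght2023}.

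\begin{lemma}\label{lem:menu}
\begin{itemize}
\item[(i)] Let $s$ submit any list, run DA to the end, and then resume it with $s$ rejecting everything, including the offer she holds. The colleges that make offers to $s$ are exactly those in $O_s$.
\item[(ii)] If $s$ is unmatched, then $O_s=\emptyset$ and $P^{-s}=P$.
\item[(iii)] If $c$ is a stable partner of $s$, then $O_s$ contains a college that she likes at least as much as $c$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $s$ rejects everything from the start. Apart from the offers to $s$, this is DA in the market without her. There every college fills, and its last offer sets its cutoff. So $c$ approaches $s$ exactly when $V_{cs}>P_c^{-s}$. The run in (i) only postpones some of her rejections, so (F1) gives (i). An unmatched student receives no offer, which gives (ii). For (iii), cut her list just below $c$. A stable matching that pairs her with $c$ remains stable, so by (F2) DA matches her within the shortened list. By (i), that college is in $O_s$.
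\end{proof}

\subsection{Preliminaries}\label{sec:prelim}

We run DA one offer at a time, and reveal the two scores of a pair only when the offer is made. The \textit{history} is everything revealed so far. Given the history, a proposer's unrevealed scores are independent, each conditioned to lie below the score of its latest offer.

\begin{lemma}\label{lem:next}
Suppose college $c$ is about to make an offer and has not approached student $u$. Then for every student $s$ and every $x\in\RR\cup\{\infty\}$, given the history,
\[
\Pr[\text{the offer goes to $s$ and }X_{cs}\le x]\le R(x)\,\Pr[\text{the offer goes to $u$}].
\]
The same holds with the sides exchanged, with $R$ defined from $G$ and $d'$.
\end{lemma}
\begin{proof}
We may assume that $s$ belongs to the set $S$ of students not yet approached by $c$. Let $p$ be the latest score revealed by $c$, with $p=\infty$ at the start. The density of an offer to $i\in S$ at score $z<p$ is
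\[
\psi(z-v_{ci})\prod_{i'\in S}\frac{F(z-v_{ci'})}{F(p-v_{ci'})}.
\]
The product does not depend on $i$. Also $\psi(z-v_{cs})\le R(x)\psi(z-v_{cu})$ whenever $z-v_{cs}\le x$. Integrate over $z$.
\end{proof}

A receiver's noise for an offer is independent of the history before that offer. We may therefore \textit{presample} it: attach an i.i.d.\ sequence to each receiver, and use the $i$th term for her $i$th offer. We may also draw the noise for one designated proposer separately, and use the sequence for all the others. The receiver's noise for a pair in which no offer is made is independent of the run.

Finally, if $F$ is $B$-moderate, then integrating $\psi(y)\le B\psi(y+d)$ over $(x,\infty)$ gives $F(x)\ge F(x+d)^B$. Hence
\begin{equation}\label{eq:tail}
\Fb(x)\le B\,\Fb(x+d)\qquad\text{for all }x.
\end{equation}
Applying this to $G$ shows that $\beta(j)\le B/(j+1)$ whenever $G$ is $B$-moderate.

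\section{Main Results}\label{sec:results}

Our first result bounds the core for every pair of noise laws. Let $x_{1/2}$ be the median of $F$, and let $p_0:=\Fb(x_{1/2}+d)>0$.

\begin{theorem}[Collapse]\label{thm:collapse}
Let $\kappa:=k+(1+\log N)/p_0$ and $j:=\max\{0,\lfloor \frac1{10}\log(N/\kappa)\rfloor\}$. Then for every $x\in\RR\cup\{\infty\}$,
\[
\Gamma(n,k)\le 6\left(n\Fb(x)+\frac{R(x)}{k}\right)\beta(j).
\]
\end{theorem}

The bracket bounds the number of new offers that a student attracts by walking away. The factor $\beta(j)$ bounds the chance that one of them is an improvement. Taking $x=\infty$ gives the first half of the conjecture.

\begin{corollary}\label{cor:logit}
If $F$ is moderate, then $\max_{1\le k\le n}\Gamma(n,k)\to0$ for every $G$. If $G$ is also moderate, as in a logit market, then
\[
\Gamma(n,k)=O\left(\frac{1}{k\log(N/k)}\right).
\]
\end{corollary}

Our second result shows that some condition on the tail is needed. For large $n$, define $y_n$ by $\Fb(y_n)=(\log n)^3/n$.

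\begin{theorem}[Persistence]\label{thm:persist}
Fix $\lambda>0$. Along any sequence of pairs $(n,k)$ with $n\to\infty$ and $k\log n\le\lambda\inf_{x\ge y_n}\rho(x)$,
\[
\liminf\Gamma(n,k)\ge\int_1^\infty \frac{e^{-\lambda u}}{u^2}\,du .
\]
\end{theorem}

The integral is positive, and it tends to $1$ as $\lambda\to0$. The economy that proves the bound has $n$ equally strong students and $k$ students who are weaker by $d$.

Together, the two theorems locate the boundary. Call $F$ \textit{regular log-concave} if $\log f$ is concave and $R(0)<\infty$. The second requirement concerns only the lower tail. It holds for the Gaussian, Gumbel, logistic and Laplace laws.

\begin{corollary}\label{cor:threshold}
Let $G$ be moderate and $d>0$.
\begin{itemize}
\item[(i)] If $F$ is regular log-concave, then $\Gamma(n,1)\to0$ if and only if $\rho(x)=o\big(\log(1/\Fb(x))\big)$ as $x\to\infty$.
\item[(ii)] Let $F$ be standard Gaussian, and let $k_n^*:=e^{d\sqrt{2\log n}}/\log n$. Then $\Gamma(n,k_n)\to0$ if and only if $k_n/k_n^*\to\infty$. If $k_n/k^*_n\to0$, then $\Gamma(n,k_n)\to1$.
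\end{itemize}
\end{corollary}

For example, the condition in (i) fails for $f(x)\propto e^{-|x|^\alpha}$ whenever $\alpha>1$. If instead $f(x)\propto e^{-ax\log x}$ for large $x$, then $\rho(x)\sim(ex)^{ad}$, and the condition holds exactly when $ad\le1$. In this sense the boundary lies at Poisson-like tails.

The last result is the second half of the conjecture. Rank $1$ denotes an agent's favorite.

\begin{theorem}[Short-Side Advantage]\label{thm:ranks}
Let $F$ and $G$ be $B$-moderate, and let $\ell:=\log(N/k)$. There is a constant $C$, depending only on $B$, such that in every economy:
\begin{itemize}
\item[(i)] each college's expected rank for its worst stable partner is at most $C\ell$;
\item[(ii)] for each student and each $r$, the probability that she has a stable partner among her top $r$ colleges is at most $C\ell r/n$.
\end{itemize}
\end{theorem}

By Markov's inequality, the following then holds with probability at least $1-\varepsilon$. In \textit{every} stable matching, the colleges' average rank is $O(\ell/\varepsilon)$ and the matched students' average rank is $\Omega(\varepsilon n/\ell)$.

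\section{Outline of Proofs}\label{sec:outline}

\paragraph{Theorem~\ref{thm:collapse} Proof Outline.}
Begin with uniform preferences and $k=1$. By the coupon-collector bound, a student holds the best of about $\log n$ offers when DA ends. If she walks away, she and the unmatched student are about equally likely to get each later offer. So she expects about one more offer, and it is her best with probability about $1/\log n$.

In general, the race against the unmatched students costs a factor $R$. Repeating the coupon-collector argument would cost further factors of $R$. The unfilled coupons might be the likeliest targets of each offer, and our student the least likely. Such a bound would miss the threshold.

We instead count offers through cutoffs. Given $P^{-s}$, college $c$ is on the menu of $s$ with some probability $p_c$, independently of the others. She is unmatched with probability $\prod_c(1-p_c)$. Whatever the cutoffs are, market clearing says that this product is $k/N$ on average. If every $p_c$ is at most $1/2$, so small a product forces $\sum_cp_c$ to be of order at least $\log(N/k)$.

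The remaining danger is that the product is small only because a few colleges have very low cutoffs. We therefore count only offers whose noise is above the median. A student with no such offer is either unmatched or matched to a college with a low cutoff. There are only $O(\log N)$ such colleges, since some student fails to clear all of them. So they hold few students and can be set aside.

\paragraph{Theorem~\ref{thm:persist} Proof Outline.}
Without the weak students, the market is uniform and balanced. A fixed student finds a second stable partner after about $Un\log n$ offers, where $\Pr[U>u]\approx1/u$. A weak student is less likely than a strong one to clear each resulting cutoff, by a factor of about $\rho(y_n)$. So both matchings survive the return of the weak students with probability at least about $e^{-\lambda U}$.

\paragraph{Theorem~\ref{thm:ranks} Proof Outline.}
A student's expected menu size is $O(\ell)$, and her menu is independent of her preferences. It is therefore unlikely to contain one of her top choices. For the colleges, let the students propose. An unmatched student must be rejected everywhere, which is unlikely unless the colleges have $\Omega(n/\ell)$ applicants each. The best of that many applicants has rank $O(\ell)$.

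\section{Extension: Colleges with Many Seats}\label{sec:extended}

Now let there be $m$ colleges with at most $q$ seats each and $n$ seats in total. There are still $N=n+k$ students. Colleges have responsive preferences given by the scores $V_{cs}$. Facts (F1) and (F2) continue to hold for college-proposing DA \citep{rs1990}, and Lemmas~\ref{lem:menu} and~\ref{lem:next} hold with the same proofs.

\begin{theorem}[Collapse with Many Seats]\label{thm:extended}
Let $\kappa:=k+q(1+\log N)/p_0$ and $j:=\max\{0,\lfloor \frac1{10}\log(N/\kappa)\rfloor\}$. For every $x\in\RR\cup\{\infty\}$, the expected number of students with more than one stable partner is at most
\[
3N\left(m\Fb(x)+\frac{R(x)}{k}\right)\beta(j).
\]
\end{theorem}

In particular, if $F$ is moderate and $q=o(n/\log n)$, one extra student makes the fraction of such students vanish. Theorem~\ref{thm:collapse} is the case $m=n$, $q=1$, because $N\le2n$.

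\section{Conclusion}\label{sec:conclusion}

The stark effect of competition holds in logit markets with arbitrary bounded systematic utilities, but it is sensitive to the shape of the noise. Logit and probit models are often treated as interchangeable. For the size of the core they are not: an extra student who is slightly weaker than the rest collapses the core in the first model and leaves it large in the second.

Several questions remain. Theorem~\ref{thm:ranks} does not identify leading constants, which should depend on the utility matrices. Theorem~\ref{thm:persist} is a worst-case statement that uses a gap in student quality, and we have not characterized which light-tailed economies have small cores. Finally, if the students' preferences are arbitrary rather than noisy, our argument gives only $O(1/k)$ for moderate $F$, and it does not decide the case $k=1$.

\appendix

\section{Proof of Theorems~\ref{thm:collapse} and~\ref{thm:extended} (Collapse)}

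It suffices to prove Theorem~\ref{thm:extended}. Fix $x$, and write
\[
\theta:=m\Fb(x)+R(x)/k,
\]
which we may assume is finite. We show that most menus are large, and that only a small part of a menu arrives after DA has ended.

\subsection*{Most Menus Are Large}

Call a cutoff \textit{low} if it is at most $x_{1/2}+d$. Let $D$ be the number of low entries of $P$.

\begin{lemma}\label{lem:low}
$\EE[D]\le(1+\log N)/p_0$.
\end{lemma}
\begin{proof}
Some student $u$ is unmatched. By Lemma~\ref{lem:menu}(ii), $P=P^{-u}$ and $O_u=\emptyset$. Given $P^{-u}$, student $u$ clears each low cutoff independently with probability at least $p_0$. So for $z>0$,
\[
\Pr[D\ge z]\le\sum_u\Pr\big[P^{-u}\text{ has at least $z$ low entries, and }O_u=\emptyset\big]\le Ne^{-p_0z}.
\]
Hence $\EE[D]\le\int_0^\infty\min\{1,Ne^{-p_0z}\}\,dz=(1+\log N)/p_0$.
\end{proof}

\begin{proposition}\label{prop:large}
$\displaystyle\frac1N\sum_s\Pr\big[|O_s|<2j\big]\le\frac1{j+1}$.
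\end{proposition}
\begin{proof}
The claim is trivial for $j=0$. So assume $j\ge1$, which gives $\kappa/N\le e^{-10j}$. Let
\[
O'_s:=\{c\in O_s:X_{cs}>x_{1/2}\}.
\]
Suppose that $O'_s=\emptyset$ and that DA matches $s$ to $c$. Then $c\in O_s$ by Lemma~\ref{lem:menu}(i), so $X_{cs}\le x_{1/2}$. Thus $P_c\le V_{cs}\le x_{1/2}+d$, and the cutoff of $c$ is low. It follows that at most $k+qD$ students have $O_s'=\emptyset$. By Lemma~\ref{lem:low},
\begin{equation}\label{eq:clear}
\frac1N\sum_s\Pr[O'_s=\emptyset]\le\frac{\kappa}{N}\le e^{-10j}.
\end{equation}

Given $P^{-s}$, the events $\{c\in O'_s\}$ are independent, with probabilities $p_c\le1/2$. For $p\in[0,1/2]$ we have $1-p/2\le(1-p)^{2/5}$, because the right side is concave and the inequality holds at both endpoints. Therefore
\[
\EE\big[2^{-|O'_s|}\,\big|\,P^{-s}\big]=\prod_c\Big(1-\frac{p_c}2\Big)\le\prod_c(1-p_c)^{2/5}=\Pr\big[O'_s=\emptyset\,\big|\,P^{-s}\big]^{2/5}.
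\]
Now apply Markov's inequality, then Jensen's inequality over $P^{-s}$ and $s$, and then \eqref{eq:clear}:
\[
\frac1N\sum_s\Pr\big[|O_s|<2j\big]\le\frac{4^j}N\sum_s\EE\big[2^{-|O'_s|}\big]\le4^je^{-4j}\le\frac1{j+1}.\qedhere
\]
\end{proof}

\subsection*{Few Offers Arrive Late}

Fix a student $s$. Run college-proposing DA to the end. Let $\HH$ be the history, and let $J$ be the number of offers that $s$ has received. If $J=0$, she has no stable partner. If $J\ge1$, resume the run with $s$ rejecting everything, and let $K$ be the number of \textit{late} offers that she then receives. By Lemma~\ref{lem:menu}(i), $J+K=|O_s|$.

\begin{lemma}\label{lem:late}
On the event $J\ge1$, we have $\EE[K\mid\HH]\le\theta$.
\end{lemma}
\begin{proof}
Let $U$ be the set of $k$ students who have received no offer when DA ends. The resumed run has exactly one vacancy at each step, and it stops at the first offer to $U$. Until then, no college has approached any member of $U$.

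Average Lemma~\ref{lem:next} over $u\in U$. At each step, the probability of an offer to $s$ with $X_{cs}\le x$ is at most $R(x)/k$ times the probability of an offer to $U$. Only one offer goes to $U$. Summing over the steps, the expected number of late offers with $X_{cs}\le x$ is at most $R(x)/k$.

Next consider a college $c$ that has not approached $s$ when DA ends. Given $\HH$, the variable $X_{cs}$ has law $F$ conditioned to lie below $P_c-v_{cs}$. So it exceeds $x$ with probability at most $\Fb(x)$. The expected number of late offers with $X_{cs}>x$ is therefore at most $m\Fb(x)$.
\end{proof}

\subsection*{Combining the Bounds}

Let $M_s$ be the event that $s$ has more than one stable partner. On $J\ge1$, let $W^*$ be her score for the college she holds when DA ends. This is the best of her first $J$ offers, and by (F1) it is her worst stable partner. By Lemma~\ref{lem:menu}(iii), $M_s$ requires a late offer with score above $W^*$.

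The resumed run never uses her noise for the late offers. Given $\HH$ and that run, each late offer therefore beats $W^*$ with probability at most $\Gb(W^*-d')$. By Lemma~\ref{lem:late},
\begin{equation}\label{eq:cond}
\Pr[M_s\mid\HH]\le\min\big\{1,\ \theta\,\Gb(W^*-d')\big\}\qquad\text{on }J\ge1.
\end{equation}
If $j=0$, this already proves the theorem. Assume $j\ge1$, and presample her noise as $\xi_1,\xi_2,\dots$.

If $J\ge j$, then $W^*\ge\max_{i\le j}\xi_i$. So \eqref{eq:cond} gives
\[
\Pr[M_s,\ J\ge j]\le\theta\,\EE\Big[\Gb\big(\max_{i\le j}\xi_i-d'\big)\Big]=\theta\beta(j).
\]
If $1\le J<j$, then either $|O_s|<2j$ or $K\ge j+1$. So \eqref{eq:cond}, Lemma~\ref{lem:late} and Markov's inequality give
\[
\Pr[M_s,\ J<j]\le\min\{1,\theta\}\left(\Pr\big[|O_s|<2j\big]+\frac{\theta}{j+1}\right)\le\theta\Pr\big[|O_s|<2j\big]+\frac\theta{j+1}.
\]
Sum over $s$, and use Proposition~\ref{prop:large} and $\beta(j)\ge1/(j+1)$. We obtain $\sum_s\Pr[M_s]\le3N\theta\beta(j)$. \qed

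\section{Proof of Theorem~\ref{thm:persist} (Persistence)}

Take $n$ \textit{strong} students with $v_{cs}=d$ and $k$ \textit{weak} students with $v_{cs}=0$, and set $w\equiv0$. Fix a strong student $s$. By symmetry, it suffices to bound from below the probability that she has two stable partners.

\subsection*{A Second Partner in the Balanced Market}

First remove the weak students. The remaining market is balanced, and its lists are independent and uniform. We run the procedure of \citet{kmp1990}. It is college-proposing DA with one change. Whenever every student holds an offer, we record the matching, and $s$ releases her college, which continues down its list. She goes on accepting only offers that beat all her earlier ones.

Every recorded matching is stable in the balanced market. Indeed, each student holds the best offer she has ever received, and each college has approached every student it prefers to its partner.

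Let $\mu_0$ and $\mu_1$ be the first two recorded matchings, and let $T_0<T_1$ be the numbers of offers made by those times. Set $T_1=\infty$ if some college exhausts its list first. The two matchings give $s$ different partners, and the colleges' ranks in $\mu_1$ sum to $T_1$.

Let $r:=\lceil(\log n)^{5/2}\rceil$. Define $U_n:=T_1/(n\log n)$ if $T_1<\infty$ and every college has rank at most $r$ in $\mu_1$. Otherwise let $U_n:=\infty$.

\begin{proposition}\label{prop:second}
For each fixed $u>1$, $\liminf_n\Pr[U_n\le u]\ge1-1/u$.
\end{proposition}
\begin{proof}
Let $T:=\lfloor un\log n\rfloor$ and $L:=\lceil12u\log n\rceil$. Let $\sigma$ be the first time at which some student has received more than $L$ offers, or some college has been rejected or released by each of its top $r$ students. We first show that $\Pr[\sigma\le T]\to0$.

Up to time $\sigma$, each offer goes to a given student with conditional probability at most $1/(n-r)\le2/n$. Since $L\ge6\cdot 2T/n$, a Chernoff bound gives $\Pr[\Bin(T,2/n)>L]\le2^{-L}$. So the probability that some student has more than $L$ offers at time $\min\{\sigma,T\}$ is at most $n2^{-L}=o(1)$.

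Next fix a college $c$. Presample each student's noise for her first $L$ offers from the other colleges. Call her \textit{loyal} if her noise for $c$ exceeds all $L$ values. Students are loyal independently, with probability $1/(L+1)$, and independently of the list of $c$. A loyal student other than $s$ does not reject $c$ while she has at most $L$ offers. So the probability that $c$ loses its top $r$ students while no student has more than $L$ offers is at most $(1-\frac1{L+1})^{r-1}=o(1/n)$. A union bound over $c$ gives $\Pr[\sigma\le T]\to0$.

Fix $\varepsilon>0$ with $1+3\varepsilon<u$. Time $T_0$ is the first time at which every student has received an offer. Each offer goes to a given student with no offers with conditional probability at least $1/n$. Hence $\Pr[T_0>t]\le n(1-1/n)^t$, and $T_0\le t_0:=\lfloor(1+\varepsilon)n\log n\rfloor$ with probability $1-o(1)$.

Let $Z_t$ be the number of offers to $s$ among the first $t$. Up to time $\sigma$, an offer goes to $s$ with conditional probability between $1/n$ and $1/(n-r)$, unless its proposer has already approached her. There are at most $Lr$ offers of the latter kind. So on $\{\sigma>T\}$, the conditional probabilities of the first $t\le T$ offers sum to $t/n+o(1)$. The difference between $Z_t$ and this sum, stopped at $\sigma$, is a martingale with variance $O(\log n)$. Applying Chebyshev's inequality at $t_0$ and at $T$, with probability $1-o(1)$,
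\[
Z_{T_0}\le a:=\lfloor(1+2\varepsilon)\log n\rfloor\qquad\text{and}\qquad Z_T\ge b:=\lceil(u-\varepsilon)\log n\rceil .
\]

Now presample the noise of $s$. With probability $1-a/b$, the largest of the first $b$ terms is not among the first $a$. On the intersection of these events, she accepts an offer after time $T_0$ and by time $T<\sigma$. Then $U_n\le u$. Thus $\liminf_n\Pr[U_n\le u]\ge1-\frac{1+2\varepsilon}{u-\varepsilon}$. Let $\varepsilon\to0$.
\end{proof}

\subsection*{Returning the Weak Students}

Condition on the preference lists of the balanced market, and suppose that $U_n<\infty$. All error terms below are uniform over such lists. Let $r_c\le r$ be the rank of the partner of $c$ in $\mu_1$, and let $X_c^*$ be the noise of $c$ for that partner.

The order statistics of an i.i.d.\ sample are independent of its ordering. So the variables $\Fb(X_c^*)$ are independent, and $\Fb(X_c^*)$ is distributed as the $r_c$th smallest of $n$ uniform variables. Its mean is at most $r_c/n$, and its variance is at most $r_c/n^2$. Also, for large $n$,
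\[
\Pr[X_c^*<y_n]\le\Pr\big[\Bin\big(n,(\log n)^3/n\big)<r\big]\le e^{-(\log n)^3/8}.
\]
By Chebyshev's inequality and a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:cut}
\sum_c\Fb(X_c^*)\le U_n\log n+1\qquad\text{and}\qquad\min_cX_c^*\ge y_n .
\end{equation}

Let $\rho_n:=\inf_{x\ge y_n}\rho(x)\ge1$. A weak student beats the partner of $c$ in $\mu_1$ with probability $\Fb(X_c^*+d)$, independently across pairs. Under \eqref{eq:cut}, this is at most $\Fb(X_c^*)/\rho_n\le(\log n)^3/n$. Since $k/\rho_n\le\lambda/\log n$, the probability that no weak student beats any college's partner is at least
\[
\prod_c\left(1-\frac{\Fb(X^*_c)}{\rho_n}\right)^{k}\ge\exp\left(-(1+o(1))\,\lambda\Big(U_n+\frac1{\log n}\Big)\right).
\]
On this event $\mu_1$ is stable in the full economy, with the weak students unmatched. So is $\mu_0$, because every college likes $\mu_0$ at least as much as $\mu_1$. Then $s$ has two stable partners.

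For any $\lambda'>\lambda$, we conclude that $\Gamma(n,k)\ge\EE[e^{-\lambda'U_n}]-o(1)$. By Fatou's lemma and Proposition~\ref{prop:second},
\[
\liminf\EE[e^{-\lambda'U_n}]=\liminf\int_0^\infty\lambda'e^{-\lambda'u}\Pr[U_n\le u]\,du\ge\int_1^\infty\lambda'e^{-\lambda'u}\Big(1-\frac1u\Big)du=\int_1^\infty\frac{e^{-\lambda'u}}{u^2}\,du .
\]
Let $\lambda'\downarrow\lambda$. \qed

\section{Proof of Theorem~\ref{thm:ranks} (Short-Side Advantage)}

Note that $B\ge1$ and $\log2\le\ell\le\log(2n)\le n$.

\begin{proof}[Proof of (ii)]
Run college-proposing DA with $s$ rejecting everything. Let $i$ be the number of other students who have no offer yet. It falls from $N-1$ to $k-1$, and then the run ends. By Lemma~\ref{lem:next}, at each step an offer to $s$ is at most $B/i$ times as likely as an offer that lowers $i$. So $s$ expects at most $B/i$ offers at each value of $i$, and
\[
\EE|O_s|\le B\sum_{i=k}^{N-1}\frac1i\le B(1+\ell).
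\]
Now reveal her list from the top. By Lemma~\ref{lem:next}, a given college occupies position $i$ with probability at most $B/(n-i+1)$. It is therefore among her top $r$ with probability at most $2Br/n$; this is trivial if $r>n/2$. Her list is independent of $O_s$. So $O_s$ meets her top $r$ with probability at most $2B^2(1+\ell)r/n$. Lemma~\ref{lem:menu}(iii) finishes the proof.
\end{proof}

For part (i), run \textit{student}-proposing DA. Let $a_c$ be the total number of applicants to college $c$. We have $a_c\ge1$, since unmatched students apply everywhere.

\begin{lemma}\label{lem:apps}
For every college $c$ and integer $A\ge1$,
\[
\Pr\Big[a_c<\frac A{4B}\Big]\le\exp\Big(\ell-\frac{n}{2eBA}\Big)+n\exp\Big(-\frac A{16B}\Big).
\]
\end{lemma}
\begin{proof}
We first show that some college is likely to have more than $A$ applicants. Choose $z$ with $\Fb(z)=1/(A+1)$, and fix a student $u$. Presample each college's noise for its first $A$ applicants other than $u$. Call a college \textit{safe} if these $A$ values are all at most $z$ and its noise for $u$ exceeds $z+d$. By \eqref{eq:tail}, colleges are safe independently with probability
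\[
F(z)^A\,\Fb(z+d)\ge\frac1{eB(A+1)}\ge\frac1{2eBA}.
\]
A safe college with at most $A$ applicants never rejects $u$. Hence
\[
\Pr\big[u\text{ is unmatched and }\max_{c'}a_{c'}\le A\big]\le e^{-n/(2eBA)}.
\]
Exactly $k$ students are unmatched. Summing over $u$ gives $\Pr[\max_{c'}a_{c'}\le A]\le(N/k)e^{-n/(2eBA)}$.

Now fix $c'\ne c$. Consider, in order, the applications that are a student's first to either $c$ or $c'$. By Lemma~\ref{lem:next}, each goes to $c$ with conditional probability at least $1/(1+B)\ge1/(2B)$. If $a_{c'}>A$, there are more than $A$ such applications. By a Chernoff bound,
\[
\Pr\Big[a_{c'}>A,\ a_c<\frac A{4B}\Big]\le\Pr\Big[\Bin\Big(A,\frac1{2B}\Big)<\frac A{4B}\Big]\le e^{-A/(16B)}.
\]
A union bound over $c'$ completes the proof.
\end{proof}

\begin{proof}[Proof of (i)]
Presample the noise of $c$ as $\xi_1,\xi_2,\dots$, and let $M:=\max_{i\le a_c}\xi_i$. By (F1), the worst stable partner of $c$ is its best applicant, whose score is at least $M$. Given the run, each non-applicant has a higher score with probability at most $\Fb(M-d)\le B\Fb(M)$. So the expected rank is at most $1+2nB\,\EE[\Fb(M)]$.

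For $1\le y\le n/\ell$, let $A:=\lceil n/(\ell\sqrt y)\rceil$. Then $\sqrt{n/\ell}\le A\le2n/(\ell\sqrt y)$. If $\Fb(M)>y\ell/n$, then either $a_c<A/(4B)$, or the first $\lceil A/(4B)\rceil$ of the uniform variables $\Fb(\xi_i)$ all exceed $y\ell/n$. By Lemma~\ref{lem:apps},
\[
\Pr\Big[\Fb(M)>\frac{y\ell}n\Big]\le\exp\Big(\ell-\frac{\ell\sqrt y}{4eB}\Big)+n\exp\Big(-\frac{\sqrt{n/\ell}}{16B}\Big)+\exp\Big(-\frac{\sqrt y}{4B}\Big).
\]
For $y\ge(8eB)^2$, the first term is at most $2^{-\sqrt y/(8eB)}$. The integral of the second term over $y\le n/\ell$ is bounded in terms of $B$, because $\ell\le\log(2n)$. So the integral of the left side over $0\le y\le n/\ell$ is at most a constant $C'$ that depends only on $B$. Thus $\EE[\Fb(M)]\le C'\ell/n$, which proves (i).
\end{proof}

\section{Proofs of the Corollaries}

Let $j$ be as in Theorem~\ref{thm:collapse}. If $k\ge\log N$, then $\kappa=O(k)$. Otherwise $\kappa=O(\sqrt N)$. In both cases,
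\begin{equation}\label{eq:j}
j+1=\Omega\big(\log(N/k)\big).
\end{equation}

\subsection{Proof of Corollary~\ref{cor:logit}}

If $F$ is $B$-moderate, Theorem~\ref{thm:collapse} with $x=\infty$ gives $\Gamma(n,k)\le6B\beta(j)/k$. For $k\le\sqrt n$ we have $j\to\infty$, so $\beta(j)\to0$. For $k>\sqrt n$ the bound is at most $6B/\sqrt n$. If $G$ is moderate, then $\beta(j)=O(1/(j+1))$, and \eqref{eq:j} gives the stated rate. \qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

\begin{proof}[Proof of (i)]
When $f$ is log-concave, $\psi$ is nonincreasing and the hazard rate $h:=f/\Fb$ is nondecreasing \citep{bb2005}. It follows that $\rho$ is nondecreasing. For $y\ge0$ and $|t|\le d$,
\[
\frac{\psi(y)}{\psi(y+t)}\le\frac{\psi(y)}{\psi(y+d)}=\frac{h(y)}{h(y+d)}\cdot\rho(y)\cdot\frac{F(y+d)}{F(y)}\le\frac{\rho(y)}{F(0)}.
\]
Since $R(0)<\infty$ and $\rho\ge1$, we get $R(x)=O(\rho(x))$ for $x\ge0$.

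Choose $x_n$ with $\Fb(x_n)=1/n$. Theorem~\ref{thm:collapse} and \eqref{eq:j} give $\Gamma(n,1)=O(\rho(x_n)/\log n)$. This tends to $0$ under the stated condition.

Conversely, suppose that $\rho(z_i)\ge\varepsilon\log(1/\Fb(z_i))$ for some $\varepsilon>0$ and some sequence $z_i\to\infty$. Let $n_i$ be the least integer $n\ge21$ with $(\log n)^3/n\le\Fb(z_i)$. Then $y_{n_i}\ge z_i$ and $\log n_i\sim\log(1/\Fb(z_i))$. So for large $i$, we have $\inf_{x\ge y_{n_i}}\rho(x)\ge\frac\varepsilon2\log n_i$. Theorem~\ref{thm:persist} with $\lambda=2/\varepsilon$ shows that $\Gamma(n_i,1)$ stays bounded away from $0$.
\end{proof}

\begin{proof}[Proof of (ii)]
For the standard Gaussian, $f(y)/f(y+t)=e^{ty+t^2/2}$. On $y\le d$, the rate $\psi(y)$ is within constant factors of $1+|y|$. Hence $R(x)=O(e^{dx})$ and $\rho(x)\ge e^{dx}$ for $x\ge0$. Also $\Fb(x)\le e^{-x^2/2}$ for $x\ge0$.

If $k\le\sqrt n$, Theorem~\ref{thm:collapse} with $x=\sqrt{2\log n}$ and \eqref{eq:j} give $\Gamma(n,k)=O(1/\log n+k_n^*/k)$. If $k>\sqrt n$, the choice $x=2\sqrt{\log n}$ gives $\Gamma(n,k)=O(e^{2d\sqrt{\log n}}/\sqrt n)=o(1)$. So $\Gamma(n,k_n)\to0$ when $k_n/k_n^*\to\infty$.

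For the other direction, $y_n=\sqrt{2\log n}-o(1)$, so $\inf_{x\ge y_n}\rho(x)\ge(1-o(1))k_n^*\log n$. If $k_n/k_n^*$ is bounded along a subsequence, Theorem~\ref{thm:persist} keeps $\Gamma(n,k_n)$ away from $0$ along it. If $k_n/k^*_n\to0$, that theorem applies for every $\lambda>0$, and so $\Gamma(n,k_n)\to1$.
\end{proof}

\end{document}
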